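\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Non-radial scattering for the biharmonic NLS]{Scattering for the non-radial biharmonic NLS equation: all singular weights, and the homogeneous case up to dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove scattering in $H^2(\R^N)$ below the ground state, with no symmetry assumption, for the focusing equation
\[
iu_t+\Delta^2u-|x|^{-b}|u|^\alpha u=0
\]
and every intercritical power $\alpha$. For $b>0$ the result covers all dimensions $N\ge1$ and the full range $0<b<\min\{N,4\}$. For $b=0$ it covers the dimensions $1\le N\le 8$. The homogeneous case rests on a new inequality: for the relevant exponents, the sharp Gagliardo--Nirenberg inequality remains true, with the same constant, when the product of momentum and mass current, divided by the mass, is subtracted from $\|\Delta f\|_{L^2}^2$.
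\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the focusing biharmonic nonlinear Schr\"odinger equation
\begin{equation}\label{IBNLS}
\begin{cases}
iu_t+\Delta^2u-|x|^{-b}|u|^{\alpha}u=0,\\
u(0)=u_0\in H^2(\R^N),
\end{cases}
\end{equation}
with $N\ge1$, $\alpha>0$ and $b\ge0$. The homogeneous equation ($b=0$) goes back to the work of Karpman \cite{Karpman} and Karpman--Shagalov \cite{KS} on fourth-order dispersion in nonlinear optics.

If $u$ solves \eqref{IBNLS}, then so does $\lambda^{\frac{4-b}{\alpha}}u(\lambda^4t,\lambda x)$. This scaling preserves the $\dot H^{s_c}$ norm of the data, where $s_c=\frac N2-\frac{4-b}{\alpha}$. The values $s_c=0$ and $s_c=2$ correspond to the conserved mass and energy,
\[
M[u]=\int|u|^2\,dx,\qquad E[u]=\frac12\int|\Delta u|^2\,dx-\frac1{\alpha+2}\int|x|^{-b}|u|^{\alpha+2}\,dx .
\]
We work in the intercritical range
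\begin{equation}\label{range}
N\ge1,\qquad 0\le b<\min\{N,4\},\qquad 0<s_c<2 .
\end{equation}
The last condition means $N\alpha>8-2b>(N-4)\alpha$. The range of $b$ cannot be enlarged: the energy is not finite on $H^2$ if $b\ge N$, and $s_c>2$ if $4\le b<N$.

Let $Q$ be a ground state, that is, a nonzero solution of least action of
\begin{equation}\label{ground}
\Delta^2Q+Q-|x|^{-b}|Q|^\alpha Q=0 .
\end{equation}
The solution $e^{-it}Q$ does not scatter. One expects scattering for all data below it, in the sense that
\begin{align}
E[u_0]\,M[u_0]^{\frac{2-s_c}{s_c}}&<E[Q]\,M[Q]^{\frac{2-s_c}{s_c}},\label{cond1}\\
\|\Delta u_0\|_{L^2}\|u_0\|_{L^2}^{\frac{2-s_c}{s_c}}&<\|\Delta Q\|_{L^2}\|Q\|_{L^2}^{\frac{2-s_c}{s_c}}.\label{cond2}
\end{align}

We begin with what is known about existence when $b>0$. Local well-posedness in $H^2$ was obtained by Guzm\'an--Pastor \cite{GP} and Liu--Zhang \cite{LZ}; see also \cite{ARK}. Global existence under \eqref{cond1}--\eqref{cond2} is due to Cardoso--Guzm\'an--Pastor \cite{CGP} and Dinh--Keraani \cite{DK}. These $H^2$ results assume $b<\min\{\frac N2,4\}$. Our first theorem removes the condition $b<\frac N2$.

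\begin{theorem}\label{GWP}
Assume \eqref{range}, and let $u_0\in H^2$ satisfy \eqref{cond1} and \eqref{cond2}. Then \eqref{IBNLS} has a unique solution $u\in C(\R;H^2)$. It is bounded in $H^2$ and conserves mass and energy.
\end{theorem}

The proof uses no estimate on derivatives of the nonlinearity. All space-time estimates are made in the weighted Lebesgue space defined by the potential energy, and $H^2$ regularity is recovered from the conservation laws.

We turn to the long-time behavior. Our main result is as follows.

\begin{theorem}\label{Scattering}
Assume \eqref{range} and one of the following conditions:
\begin{itemize}
\item[(a)] $b>0$;
\item[(b)] $b=0$ and $1\le N\le8$;
\item[(c)] $b=0$ and $s_c\ge\frac12$.
\end{itemize}
If $u_0\in H^2$ satisfies \eqref{cond1} and \eqref{cond2}, then there are $\phi^\pm\in H^2$ such that the solution of \eqref{IBNLS} obeys
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta^2}\phi^\pm\|_{H^2}=0 .
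\]
\end{theorem}

For $b>0$, radial data were considered by Saanouni \cite{Saanouni}. Campos--Guzm\'an \cite{CG} proved scattering for general data when $N\ge5$ and $0<b<\min\{\frac N2,4\}$. Dinh--Keraani \cite{DK} added the case $N=4$, $1<b<2$, as well as radial data for $N=3,4$ and $b<\frac N2$. They left open the non-radial problem for $N\le3$, and for $N=4$ with $b\le1$. Part (a) answers these questions and also covers $b\ge\frac N2$, so it settles the intercritical inhomogeneous problem below the ground state.

For $b=0$, radial scattering in dimensions $N\ge2$ is due to Guo \cite{Guo}, with another proof by Dinh \cite{Dinh}. Without symmetry a solution may travel, and there is no Galilean transformation to bring it to rest. Following the mass-critical work of Pausader--Shao \cite{PS}, Komada \cite{Komada} proved scattering for general data up to the fraction $4^{-2/\alpha}$ of the action of $Q$. Inui--Komada--Nishimura \cite{IKN} reached the sharp threshold for $N\ge2$ and $\alpha\ge\frac8{N-1}$, that is, for $s_c\ge\frac12$. Thus part (c) is their theorem, and we include their short positivity argument for completeness. They left open the cases $N=1$ and $\frac8N<\alpha<\frac8{N-1}$. Part (b) settles these cases for $N\le8$. In particular, the sharp threshold now holds in every dimension for every intercritical power $\alpha\ge1$. (The papers \cite{DK,IKN} also allow a second-order dispersion term, which we do not consider.)

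Part (b) depends on a functional inequality. Define the momentum and the mass current by
\[
P[f]=\int\xi\,|\hat f(\xi)|^2\,d\xi,\qquad J[f]=\int|\xi|^2\xi\,|\hat f(\xi)|^2\,d\xi .
\]
In the interaction virial identity of \cite{PS,Komada}, the role of $\|\Delta f\|_{L^2}^2$ is played by
\[
D[f]=\|\Delta f\|_{L^2}^2-\frac{P[f]\cdot J[f]}{M[f]} .
\]
This quantity is nonnegative, since $\xi\mapsto|\xi|^2\xi$ is monotone, but it can be much smaller than $\|\Delta f\|_{L^2}^2$. Nevertheless it controls the potential energy equally well.

\begin{theorem}\label{GN}
Let $b=0$, $1\le N\le8$ and $0\le s_c<\frac12$. Put $\sigma=\frac{N\alpha}{4(\alpha+2)}$, and let $C_{GN}$ be the best constant in $\|f\|_{L^{\alpha+2}}^2\le C_{GN}M[f]^{1-\sigma}\|\Delta f\|_{L^2}^{2\sigma}$. Then every nonzero $f\in H^2(\R^N)$ satisfies
\begin{equation}\label{GND}
\|f\|_{L^{\alpha+2}}^2\le C_{GN}\,M[f]^{1-\sigma}D[f]^{\sigma}.
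\end{equation}
\end{theorem}

In \cite{PS,Komada} the variational inequalities are applied to modulations of $f$, following an idea of Banica \cite{Banica}, and a factor $4$ is lost. We avoid any loss by using two further tools. When the mean frequency $P/M$ is small, we apply the sharp inequality to the real parts $\Re(e^{i\theta}g)$ of a modulation $g$ of $f$ and average in $\theta$. This yields a gain from the asymmetry of $|\hat g|$. When the mean frequency is large, we use the sharp Hausdorff--Young inequality.

\begin{remark}
The only case of \eqref{range} that Theorem \ref{Scattering} leaves open is $b=0$, $N\ge9$, $\frac8N<\alpha<\frac8{N-1}$. The number $8$ comes from our constants, and we do not claim that it is optimal. However, some bound on the dimension is necessary in Theorem \ref{GN}, because \eqref{GND} is false for large $N$ (Remark \ref{large}).
\end{remark}

Finally, we state the criterion through which Theorem \ref{Scattering} is proved. Write $\|f\|_{H^2}^2=\|f\|_{L^2}^2+\|\Delta f\|_{L^2}^2$, let $L=E+\frac12M$ be the action, and set
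\[
\K=\{f\in H^2:\ L[f]<L[Q],\ \|f\|_{H^2}<\|Q\|_{H^2}\}.
\]
Conditions \eqref{cond1} and \eqref{cond2} are scale invariant. A nonzero $u_0$ that satisfies them can be rescaled so that $M[u_0]=M[Q]$, and then $u_0\in\K$. It therefore suffices to prove Theorems \ref{GWP} and \ref{Scattering} for $u_0\in\K$. We call a sequence $(x_n)\subset\R^N$ \emph{admissible} if either $b=0$ or $x_n=0$ for all $n$.

\begin{proposition}[Scattering criterion]\label{criterion}
Assume \eqref{range}. Either all solutions with data in $\K$ scatter in $H^2$ in both time directions, or there is a solution $u$ with data in $\K$ that has the following property. Every sequence $t_n\ge0$ has a subsequence along which $u(t_n,\cdot+x_n)$ converges in $H^2$ to an element of $\K\setminus\{0\}$, for some admissible $(x_n)$.
\end{proposition}

This is a reduction in the manner of Kenig--Merle \cite{KM}; for $b=0$ see \cite{Komada,IKN}. Unlike the criterion in \cite{CG}, it does not need the linear decay rate $|t|^{-N/4}$ to be integrable.

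Section 2 contains the linear estimates, the well-posedness theory and the proof of Theorem \ref{GWP}. Proposition \ref{criterion} is proved in Section 3, and Theorems \ref{GN} and \ref{Scattering} in Section 4.

\section{Notation and Preliminaries}

We assume \eqref{range} in this section and the next. Implicit constants may depend on $N$, $\alpha$ and $b$. The Fourier transform is unitary, $U(t)=e^{it\Delta^2}$ and $F(u)=|x|^{-b}|u|^\alpha u$. Put
\[
p=\alpha+2,\qquad \sigma=\frac{N\alpha+2b}{4p},\qquad q_0=\frac2\sigma,\qquad q=\frac{\alpha}{1-\sigma},\qquad \vartheta=\frac{q_0}q .
\]
The condition $0<s_c<2$ is equivalent to $\frac2p<\sigma<1$, and so $2<q_0<p<q<\infty$. We use the space $X=L^p(|x|^{-b}dx)$ and its dual $X'=L^{p'}(|x|^{b/(p-1)}dx)$. For a time interval $I$, let
\[
S(I)=L^q(I;X),\qquad W(I)=L^{q_0}(I;X),\qquad Z(I)=L^{\frac q{\alpha+1}}(I;X').
\]

\begin{lemma}\label{basic}
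\begin{itemize}
\item[(i)] We have $\|f\|_X\lesssim\|f\|_{L^2}^{1-\sigma}\|\Delta f\|_{L^2}^\sigma$ and $\|U(t)g\|_X\lesssim|t|^{-\sigma}\|g\|_{X'}$.
\item[(ii)] If $f_n\rightharpoonup0$ in $H^2$, then $\|1_{\{|x|\le R\}}f_n\|_X\to0$ for each $R$.
\item[(iii)] If $(f_n)$ is bounded in $H^2$ and $\liminf\|f_n\|_X>0$, then along a subsequence $f_n(\cdot+x_n)\rightharpoonup\phi\ne0$ in $H^2$, for some admissible $(x_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varrho=\frac{Np}{N-b}\in[p,\infty)$, so that $\frac N2-\frac N\varrho=2\sigma$. As in \cite{AT,DK}, we use Lorentz spaces. The Sobolev and H\"older inequalities in these spaces \cite{ONeil} give $\dot H^{2\sigma}\subset L^{\varrho,2}\subset L^{\varrho,p}\subset X$, and by duality $X'\subset L^{\varrho',2}$. By \cite{BKS}, $\|U(t)\|_{L^1\to L^\infty}\lesssim|t|^{-N/4}$. Real interpolation with the $L^2$ isometry gives $\|U(t)\|_{L^{\varrho',2}\to L^{\varrho,2}}\lesssim|t|^{-\sigma}$. This proves (i).

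For (ii), apply (i) to a smooth cutoff of $f_n$ and use Rellich's theorem. If $b>0$, then (iii) follows from (ii) and the bound $\int_{|x|>R}|x|^{-b}|f|^p\lesssim R^{-b}\|f\|_{H^2}^p$. If $b=0$, it is the vanishing lemma of Lions \cite{Lions}.
\end{proof}

By (iii) and the Brezis--Lieb lemma \cite{BL}, the infimum
\[
\Sigma_0=\inf_{f\ne0}\frac{\|f\|_{H^2}^2}{\|f\|_X^2}
\]
is attained. Its minimizers, normalized so as to solve \eqref{ground}, are the ground states. Hence $\|Q\|_{H^2}^2=\|Q\|_X^p=\Sigma_0^{p/\alpha}$ and $L[Q]=\frac\alpha{2p}\|Q\|_{H^2}^2$. It follows that $\|f\|_X^p\le\|Q\|_{H^2}^{-\alpha}\|f\|_{H^2}^p$, and therefore
\begin{equation}\label{trap}
\tfrac{\alpha}{2p}\|f\|_{H^2}^2\le L[f]\le\tfrac12\|f\|_{H^2}^2\qquad\text{if }\|f\|_{H^2}\le\|Q\|_{H^2}.
\end{equation}
In particular, a continuous path in $\{L<L[Q]\}$ that meets $\K$ stays in $\K$.

\subsection{Well-posedness theory}
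Let $\mathcal Ig(t)=\int_{t_0}^tU(t-s)g(s)\,ds$, where $t_0\in I$. Lemma \ref{basic}(i), the Hardy--Littlewood--Sobolev inequality in time and the $TT^*$ argument give
\begin{gather}
\|U(\cdot)f\|_{W(\R)}\lesssim\|f\|_{L^2},\qquad \|U(\cdot)f\|_{S(\R)}\lesssim\|f\|_{L^2}^{\vartheta}\|f\|_{H^2}^{1-\vartheta},\label{SE1}\\
\|\mathcal Ig\|_{L^\infty(I;L^2)\cap W(I)}\lesssim\|g\|_{L^{q_0'}(I;X')},\qquad \|\mathcal Ig\|_{S(I)}\lesssim\|g\|_{Z(I)}.\label{SE2}
\end{gather}
The second bound in \eqref{SE1} is an interpolation between $W(\R)$ and $L^\infty(\R;X)$. The second bound in \eqref{SE2} uses $q>\alpha+1$ and $1+\frac1q=\sigma+\frac{\alpha+1}q$. It is a weighted form of an estimate of Cazenave--Weissler \cite{CW}. By H\"older's inequality,
\begin{equation}\label{NL}
\begin{aligned}
\big\||x|^{-b}|v|^\alpha w\big\|_{Z(I)}&\le\|v\|_{S(I)}^\alpha\|w\|_{S(I)},\\
\big\||x|^{-b}|v|^\alpha w\big\|_{L^{q_0'}(I;X')}&\le\|v\|_{S(I)}^\alpha\|w\|_{W(I)}.
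\end{aligned}
\end{equation}

By a \emph{solution} on $I$ we mean a function in $L^\infty_{\rm loc}(I;H^2)\cap C(I;L^2)$ that satisfies Duhamel's formula in $H^{-2}$; note that $X'\subset H^{-2}$. Such a function belongs to $S\cap W$ on compact subintervals. A solution of \eqref{IBNLS} conserves mass, as one sees by pairing the equation with $u$.

\begin{lemma}[Stability]\label{stab}
For each $K>0$ there are $\varepsilon_K,C_K>0$ with the following properties. Let $u$ solve \eqref{IBNLS} on $I\ni t_0$, and let $v$ solve $iv_t+\Delta^2v=F(v)+e$ on $I$, with $\|v\|_{S(I)}\le K$.
\begin{itemize}
\item[(i)] If $\varepsilon:=\|U(\cdot-t_0)(u-v)(t_0)\|_{S(I)}+\|e\|_{Z(I)}\le\varepsilon_K$, then $\|u-v\|_{S(I)}\le C_K\varepsilon$.
\item[(ii)] If $e=0$ and $\|u\|_{S(I)}\le K$, then
\[
\|u-v\|_{L^\infty(I;L^2)\cap W(I)}\le C_K\|(u-v)(t_0)\|_{L^2}.
\]
\end{itemize}
In particular, solutions of \eqref{IBNLS} are unique.
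\end{lemma}

\begin{proof}
It suffices to consider $t\ge t_0$. Fix a small $\eta>0$ and split this part of $I$ into $O_K(1)$ intervals $[t_j,t_{j+1}]$ on which $\|v\|_S\le\eta$. Let $y(t)=\|u-v\|_{S([t_0,t])}$. Since $|F(u)-F(v)|\lesssim|x|^{-b}(|v|^\alpha+|u-v|^\alpha)|u-v|$, the estimates \eqref{SE2} and \eqref{NL} give
\[
y(t)\lesssim\varepsilon+K^\alpha y(t_j)+\eta^\alpha y(t)+y(t)^{\alpha+1},\qquad t\in[t_j,t_{j+1}].
\]
A continuity argument and induction on $j$ prove (i). For (ii), split $I$ so that $\|u\|_S+\|v\|_S\le\eta$ on each piece. On each piece, apply the first bounds in \eqref{SE1} and \eqref{SE2} and the second bound in \eqref{NL}, and absorb the nonlinear term.
\end{proof}

The next proposition contains Theorem \ref{GWP}. We write $\mathsf p=\Im(\bar u\nabla u)$ and $\mathsf j=\Im(\Delta u\nabla\bar u)$, so that $P[u]=\int\mathsf p$ and $J[u]=\int\mathsf j$.

\begin{proposition}\label{exist}
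For $u_0\in\K$ there is a unique solution $u\in C(\R;H^2)$ of \eqref{IBNLS}. It conserves $M$ and $E$ and stays in $\K$. Let $\varphi\in C_c^\infty(\R^N;\R)$ and $a\in C_c^\infty(\R^N;\R^N)$, with $a(0)=0$ if $b>0$. Then
\begin{align}
\frac d{dt}\int\varphi|u|^2&=-4\int\nabla\varphi\cdot\mathsf j-2\int\Delta\varphi\,\Im(\bar u\Delta u),\label{mass}\\
\frac d{dt}\int a\cdot\mathsf p&=-4\Re\sum_{j,k}\int\partial_ja_k\,\partial_{jk}u\,\Delta\bar u+\frac1p\int\Big(\alpha\dv a+2b\frac{x\cdot a}{|x|^2}\Big)\frac{|u|^p}{|x|^b}\label{mom}\\
&\quad-\Re\int\Delta\bar u\,\big(2(\Delta a+\nabla\dv a)\cdot\nabla u+u\,\Delta\dv a\big).\notag
\end{align}
Moreover, if $w_n$ are solutions with $w_n(0)\in\K$ and $w_n(0)\rightharpoonup0$ in $H^2$, then $w_n(t)\rightharpoonup0$ in $H^2$ for every $t$.
\end{proposition}

\begin{proof}
We follow the energy method of \cite[Chapter 3]{Caz}. Let
\begin{gather*}
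\omega_n=(|x|^2+n^{-2})^{-b/2},\qquad G_n(s)=\int_0^s\min\{\tau,n\}^\alpha\tau\,d\tau,\\
F_n(u)=\omega_n\min\{|u|,n\}^\alpha u.
\end{gather*}
Take $u_{0,n}\in H^4$ converging to $u_0$ in $H^2$. The map $F_n$ is globally Lipschitz on $L^2$. Hence, by \cite[Theorem 3.3.1]{Caz}, the equation with $F_n$ in place of $F$ has a solution $u_n\in C(\R;H^4)\cap C^1(\R;L^2)$ with data $u_{0,n}$, which conserves $M$ and $E_n[u]=\frac12\|\Delta u\|_{L^2}^2-\int\omega_nG_n(|u|)$. We have $E\le E_n$ and $E_n[u_{0,n}]\to E[u_0]$. So, for large $n$, $u_n(t)\in\K$ for all $t$.

Thus $(u_n)$ is bounded in $L^\infty(\R;H^2)\cap W^{1,\infty}(\R;H^{-2})$. Along a subsequence, $u_n(t)\rightharpoonup u(t)$ in $H^2$ for every $t$. The functions $F_n(u_n(t))$ are bounded in $X'$, and by Rellich's theorem they converge weakly to $F(u(t))$. Hence $u$ is a solution. The same compactness argument applied to $w_n$, together with uniqueness, proves the last assertion of the proposition.

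Since $u$ conserves mass, $u_n(t)\to u(t)$ in $L^2$, and hence in $X$. So the potential energies converge, which gives $E[u(t)]\le E[u_0]$ and $u(t)\in\K$. Restarting the construction at time $t$ and using uniqueness, we get the reverse inequality. Energy conservation now shows that $u_n(t)\to u(t)$ in $H^2$. Since $u\in C(\R;X)$, it also shows that $\|u(t)\|_{H^2}$ is continuous. Hence $u\in C(\R;H^2)$.

Identity \eqref{mass} follows by pairing the equation with $\varphi u$. For \eqref{mom}, let $\mathcal A=a\cdot\nabla+\frac12\dv a$, which is skew-symmetric. Then
\begin{align*}
\frac d{dt}\Im\int\bar u_n\mathcal Au_n&=-2\Re\int\Delta\bar u_n\,[\Delta,\mathcal A]u_n-2\int (a\cdot\nabla\omega_n)\,G_n(|u_n|)\\
&\quad+\int\omega_n\dv a\,\big(|u_n|G_n'(|u_n|)-2G_n(|u_n|)\big),
\end{align*}
where $[\Delta,\mathcal A]=2\sum\partial_ja_k\partial_{jk}+(\Delta a+\nabla\dv a)\cdot\nabla+\frac12\Delta\dv a$. We have $|a\cdot\nabla\omega_n|\lesssim_a|x|^{-b}$. Integrating in time and letting $n\to\infty$, we obtain \eqref{mom} by dominated convergence.
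\end{proof}

We close the section with two sufficient conditions for scattering.

\begin{lemma}[Space-time bounds imply scattering]\label{bound}
Let $u$ be a solution with data in $\K$.
\begin{itemize}
\item[(i)] There are $\delta_0,C_0>0$, independent of $u$ and $I$, such that $\sup_I\|u(t)\|_X\le\delta_0$ implies $\|u\|_{S(I)}\le C_0$.
\item[(ii)] If $\|u\|_{S([0,\infty))}<\infty$, then $u$ scatters forward in time in $H^2$.
\end{itemize}
\end{lemma}

\begin{proof}
On compact subintervals of $I$ we have $\|u\|_S\le\delta_0^{1-\vartheta}\|u\|_W^\vartheta$ and $\|u\|_W\lesssim1+\|u\|_S^\alpha\|u\|_W$. A continuity argument gives (i).

For (ii), Lemma \ref{stab}(ii) with $v=0$ gives $u\in W([0,\infty))$. By \eqref{SE2} and \eqref{NL}, $U(-t)u(t)$ converges in $L^2$, and so weakly in $H^2$, to some $\phi$. Lemma \ref{basic}(i) and density give $\|U(t)\phi\|_X\to0$, and hence $\|u(t)\|_X\to0$. Therefore
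\[
\|\Delta\phi\|_{L^2}^2\le\lim_{t\to\infty}\|\Delta u(t)\|_{L^2}^2=2E[u].
\]
Strong convergence in $H^2$ will follow once we prove equality.

We have $\frac12\|\phi\|_{H^2}^2\le L[u]<L[Q]$, so $U(n)\phi\in\K$. Let $v_n$ be the solution with $v_n(n)=U(n)\phi$. Then $\|v_n(n)-u(n)\|_{L^2}\to0$. By \eqref{SE1} and Lemma \ref{stab}(i), $\|v_n\|_{S([0,n])}$ is bounded. Lemma \ref{stab}(ii) then gives $v_n(0)\to u(0)$ in $L^2$, hence also in $X$ and weakly in $H^2$. Thus $2E[u]\le\liminf 2E[v_n]\le\|\Delta\phi\|_{L^2}^2$.
\end{proof}

\section{Scattering criterion}

Here we prove Proposition \ref{criterion}. For $0\le l<L[Q]$, let $\Lambda(l)$ be the supremum of $\|u\|_{S(\R)}$ over all solutions with data in $\K$ and $L[u]\le l$. The equation is invariant under the time reversal $u(t)\mapsto\bar u(-t)$. So, if $\Lambda$ is finite everywhere, Lemma \ref{bound}(ii) gives the first alternative of the proposition. We may therefore assume that
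\[
l_c:=\inf\{l:\Lambda(l)=\infty\}<L[Q].
\]

\begin{lemma}\label{PS}
Let $u_n$ be solutions with data in $\K$ such that
\[
\limsup L[u_n]\le l_c,\qquad \liminf\|u_n(0)\|_X>0,\qquad \|u_n\|_{S(\R)}\to\infty,
\]
where infinite norms are allowed. Then along a subsequence $u_n(0,\cdot+x_n)$ converges in $H^2$ to some $\phi\in\K\setminus\{0\}$, with $(x_n)$ admissible.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(iii) we may assume that $u_n(0)\rightharpoonup\phi\ne0$. Let $r_n=u_n(0)-\phi$. By the Brezis--Lieb lemma, along a subsequence,
\[
\|u_n(0)\|_{H^2}^2=\|\phi\|_{H^2}^2+\|r_n\|_{H^2}^2+o(1),\qquad L[u_n]=L[\phi]+L[r_n]+o(1).
\]
By \eqref{trap}, $\phi\in\K$, and $r_n\in\K$ for large $n$. Suppose that $\|r_n\|_{H^2}$ stays away from zero along a subsequence. Then \eqref{trap} gives $l<l_c$ such that $L[\phi]\le l$ and $L[r_n]\le l$ for large $n$. The solutions $v$ and $w_n$ with data $\phi$ and $r_n$ are thus bounded in $S(\R)$ by $\Lambda(l)<\infty$.

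The sum $v+w_n$ has the same data as $u_n$. It solves the equation with the error $e_n=F(v)+F(w_n)-F(v+w_n)$, which satisfies
\[
|e_n|\lesssim|x|^{-b}\big(|v|^\alpha|w_n|+|v||w_n|^\alpha\big).
\]
Let $\Omega=\{|t|\le R,\ |x|\le R\}$. By \eqref{NL},
\[
\|e_n\|_{Z(\R)}\lesssim_l\big(\|1_{\Omega^c}v\|_{S(\R)}+\|1_\Omega w_n\|_{S(\R)}\big)^{\min\{1,\alpha\}}.
\]
The first norm is small for large $R$. For fixed $R$ the second tends to zero, by the last assertion of Proposition \ref{exist}, Lemma \ref{basic}(ii) and dominated convergence. Hence $\|e_n\|_{Z(\R)}\to0$, and Lemma \ref{stab}(i) bounds $\|u_n\|_{S(\R)}$. This is a contradiction, so $r_n\to0$ in $H^2$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{criterion}]
Choose solutions $u_n$ with data in $\K$, $L[u_n]\le l_c+\frac1n$ and $\|u_n\|_{S(\R)}\ge n$. By Lemma \ref{bound}(i), after a time translation, $\|u_n(0)\|_X>\delta_0$ for large $n$. Let $u$ be the solution whose data is the limit given by Lemma \ref{PS}. Then $L[u]\le l_c$, and $\|u\|_{S(\R)}=\infty$ by Lemma \ref{stab}(i). Reversing time if necessary, we have $\|u\|_{S([0,\infty))}=\infty$. By Lemma \ref{bound}(i) and a further time translation, we may also assume $\|u(0)\|_X>\delta_0$.

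In view of Lemma \ref{PS}, applied to $u(t_n+\cdot)$, it remains to show that $\inf_{t\ge0}\|u(t)\|_X>0$. Suppose that $\|u(s_n)\|_X\to0$ with $s_n\ge0$. Let $t_n\in[0,s_n)$ be the last time before $s_n$ at which $\|u(t_n)\|_X=\delta_0$. By Lemma \ref{PS}, along a subsequence, $u(t_n,\cdot+x_n)\to v(0)$ in $H^2$ for a nonzero solution $v$ with data in $\K$. By Lemma \ref{stab}(ii), $u(t_n+t,\cdot+x_n)\to v(t)$ in $L^2$, and hence in $X$, locally uniformly in $t$.

Since $v(t)\ne0$ for every $t$, this forces $s_n-t_n\to\infty$. Therefore $\|v(t)\|_X\le\delta_0$ for all $t\ge0$, and so $\|v\|_{S([0,\infty))}\le C_0$. Lemma \ref{stab}(i) now gives $\|u\|_{S([t_n,\infty))}<\infty$ for large $n$, a contradiction.
\end{proof}

\section{Scattering: Proof of Theorem \ref{Scattering}}

We first prove Theorem \ref{GN}. We then deduce that the relevant virial functionals are positive on $\K\setminus\{0\}$, and use this to exclude the second alternative of Proposition \ref{criterion}.

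\subsection{The Gagliardo--Nirenberg inequality with momentum}
In this subsection the hypotheses are those of Theorem \ref{GN}. Set
\[
d=\frac N2,\qquad r=\frac p\alpha,\qquad \nu=2r-d=2-s_c\in\big(\tfrac32,2\big].
\]
For a symbol $h$ with $0<h\lesssim1+|\xi|^4$, let $\Sigma(h)$ be the infimum of $\int h|\hat f|^2/\|f\|_{L^p}^2$ over $H^2\setminus\{0\}$. Then $\Sigma(1+|\xi|^4)=\Sigma_0$, and a change of variables gives
\begin{equation}\label{det}
\Sigma(h\circ T)=|\det T|^{1/r}\,\Sigma(h)
\end{equation}
for every invertible linear map $T$. Under $L^2$-preserving dilations, $D[f]$ scales like $\|\Delta f\|_{L^2}^2$. Optimizing over dilations, we see that \eqref{GND} is equivalent to
\begin{equation}\label{add}
\Sigma_0\|f\|_{L^p}^2\le M[f]+D[f]\qquad\text{for all }f\in H^2\setminus\{0\}.
\end{equation}

The following lemma exploits the classical fact that $|z|^p$ is a constant multiple of the mean of $|\Re(e^{i\theta}z)|^p$ over $\theta$.

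\begin{lemma}\label{phase}
Let $h$ be even, and write $|\hat g(\pm\xi)|^2=(1\pm\tau(\xi))\rho(\xi)$, with $\rho$ even, $\tau$ odd and $|\tau|\le1$. Then
\[
\Sigma(h)\|g\|_{L^p}^2\le\int h\,(1-k\tau^2)\rho\,d\xi .
\]
Here one may take $k=\frac16$ if $p\ge4$, and $k=\frac19$ if $p\ge3$.
\end{lemma}

\begin{proof}
Assume $g\neq0$ and let $H=\int h\rho$. Multiplying $g$ by a constant phase, we may assume that $\int h\,\hat g(\xi)\hat g(-\xi)\,d\xi=\delta H$ with $\delta\ge0$. Then $\delta H\le\int h\sqrt{1-\tau^2}\rho$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{delta}
(1-\delta^2)H\ge\int h\tau^2\rho .
\end{equation}
The function $g_\theta=\Re(e^{i\theta}g)$ satisfies $\Sigma(h)\|g_\theta\|_{L^p}^2\le\int h|\hat g_\theta|^2=\frac H2(1+\delta\cos2\theta)$. Raising this to the power $p/2$ and averaging in $\theta$, we get
\[
\Sigma(h)\|g\|_{L^p}^2\le H\,\psi_{p/2},\qquad \psi_s:=\frac{\|1+\delta\cos\theta\|_{L^s}}{\|1+\cos\theta\|_{L^s}},
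\]
where the norms are taken for the normalized measure on the circle. By \eqref{delta}, it suffices to show that $\psi_{p/2}\le1-k(1-\delta^2)$. We may assume $\delta<1$.

We claim that $\psi_s\le\psi_{s_0}$ for $s>s_0$. The functions $v=1+\delta\cos\theta$ and $w=\psi_{s_0}(1+\cos\theta)$ are affine and nondecreasing in $\cos\theta$. They have the same $L^{s_0}$ norm, and $v>w$ at $\theta=\pi$. So there is $c>0$ such that, at each point, either $w\le v\le c$ or $c\le v\le w$. The function $\Phi(x)=x^s-\frac s{s_0}c^{s-s_0}x^{s_0}$ decreases on $[0,c]$ and increases on $[c,\infty)$. Hence $\Phi(v)\le\Phi(w)$, and integration proves the claim.

Now $\psi_2^2=1-\frac13(1-\delta^2)$, which gives $k=\frac16$ for $p\ge4$. By the binomial series, the mean of $(1+\delta\cos\theta)^{3/2}$ is a power series in $\delta^2$ with nonnegative coefficients, so it is convex in $\delta^2$. It equals $1$ at $\delta=0$ and $\frac{8\sqrt2}{3\pi}>\frac65$ at $\delta=1$. Hence $\psi_{3/2}^{3/2}\le1-\frac16(1-\delta^2)$, which gives $k=\frac19$ for $p\ge3$.
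\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{GN}]
We prove \eqref{add}. By homogeneity and a rotation, assume that $M[f]=1$ and $m:=P[f]=\sqrt\kappa\,e_1$ with $\kappa\ge0$. Let $\langle\cdot\rangle$ denote the mean for the probability measure $|\hat f|^2d\xi$. Then $\langle\xi\rangle=m$ and
\[
D[f]=\big\langle|\xi|^2\xi\cdot(\xi-m)\big\rangle .
\]
Let $\kappa_0=1.2$ if $N\le4$, and $\kappa_0=0.64$ if $5\le N\le8$.

\smallskip\noindent\emph{Step 1: the case $\kappa\le\kappa_0$.}
Choose
\[
(k,\ell,\mu)=\big(\tfrac16,\,1,\,0.1\big)\ \text{ if }N\le4,\qquad (k,\ell,\mu)=\big(\tfrac19,\,0.9,\,0.14\big)\ \text{ if }5\le N\le8 .
\]
Since $p\ge2+\frac8N$, Lemma \ref{phase} applies with this $k$. Put $A=1+\mu\kappa$ and $\epsilon=\frac{\kappa}{32k(1-k)\ell}$. We claim that
\begin{equation}\label{num}
A^3(1-\epsilon)\ge1,\qquad \frac{3\kappa}{16}+\frac{\ell^3}{32kA}\le\frac\ell2-\mu .
\end{equation}
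The first left-hand side is log-concave in $\kappa$ and the second is convex, so it suffices to check $\kappa=0$ and $\kappa=\kappa_0$. The case $\kappa=0$ is immediate. At $\kappa=\kappa_0$ the inequalities read
\begin{align*}
1.12^3\cdot0.73&\ge1,&0.225+\tfrac{0.1875}{1.12}&\le0.4&&(N\le4),\\
1.0896^3\cdot0.775&\ge1,&0.12+\tfrac{0.20503125}{1.0896}&\le0.31&&(5\le N\le8),
\end{align*}
and all four are true.

Let $z=\xi-\frac m2$, $y=|z|^2$ and $s=|z_1|/|z|$. Then
\[
|\xi|^2\xi\cdot(\xi-m)=y^2-\tfrac{\kappa^2}{16}+(m\cdot z)\big(y-\tfrac\kappa4\big),\qquad\langle m\cdot z\rangle=\tfrac\kappa2 .
\]
Let $\rho$ and $\tau$ be associated with $g=e^{-im\cdot x/2}f$ as in Lemma \ref{phase}. Separating even and odd terms, we obtain
\begin{equation}\label{split}
1+D[f]=\int\Big(1+\frac{\ell\kappa}2-\frac{3\kappa^2}{16}+y^2+\tau\,(m\cdot z)(y-\ell)\Big)\rho\,dz .
\end{equation}
The identity $(y^2+\ell^2)^2-8\ell y(y-\ell)^2=(y^2-4\ell y+\ell^2)^2$ shows that
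\[
|(m\cdot z)(y-\ell)|\le\zeta\,(\ell^2+sy^2),\qquad\zeta:=\sqrt{\kappa/(8\ell)}=2\sqrt{k(1-k)\epsilon}.
\]
By the second part of \eqref{num} and the inequality of arithmetic and geometric means,
\begin{gather*}
1+\tfrac{\ell\kappa}2-\tfrac{3\kappa^2}{16}-\zeta\ell^2|\tau|\ \ge\ A+\tfrac{\zeta^2\ell^4}{4kA}-\zeta\ell^2|\tau|\ \ge\ A(1-k\tau^2),\\
1-\zeta s|\tau|\ \ge\ 1-k\tau^2-(1-k)\epsilon s^2\ \ge\ (1-\epsilon s^2)(1-k\tau^2).
\end{gather*}
Inserting these bounds in \eqref{split} and applying Lemma \ref{phase}, we find
\[
1+D[f]\ge\int h\,(1-k\tau^2)\rho\,dz\ge\Sigma(h)\|f\|_{L^p}^2,\qquad h(z)=A+|z|^4-\epsilon|z|^2z_1^2 .
\]
By the Cauchy--Schwarz inequality, $h(z)\ge A+(\sqrt{1-\epsilon}\,z_1^2+z_2^2+\dots+z_N^2)^2$. So \eqref{det} gives $\Sigma(h)\ge(A^{2\nu}(1-\epsilon))^{1/(4r)}\Sigma_0$. This is at least $\Sigma_0$, by \eqref{num} and $2\nu\ge3$. Hence \eqref{add} holds.

\smallskip\noindent\emph{Step 2: a volume bound for $\kappa\ge\kappa_0$.}
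We distinguish three cases, with the following parameters.
\[
\begin{array}{c|c|c|c|c|c|c|c}
\text{Case}&N&\kappa&\gamma&\beta_0&\theta&c_0&c_1\\\hline
\text{I}&1\le N\le4&[1.2,\infty)&3/4&1/2&2/3&0.9&0.74\\
\text{II}&5\le N\le8&[0.64,\,0.75]&15/16&1&4/5&0.7&0.864\\
\text{III}&5\le N\le8&[0.75,\infty)&15/16&4/5&4/5&0.7&0.864
\end{array}
\]
In each case $\frac98\theta\le\gamma\le(3/4)^{1/N}$. Let $Y=\xi-m$, so that $\langle Y\rangle=0$. Expanding, we find $1+D[f]=\langle h\rangle$, where now
\[
h=1+\big(|Y|^2+\tfrac32\sqrt\kappa\,Y_1\big)^2+\kappa\big(|Y|^2-\tfrac14Y_1^2\big)-3\beta_0\sqrt\kappa\,Y_1 .
\]
We claim that
\begin{equation}\label{vol}
\big|\{\xi:h(\xi)<(c_0+c_1y)^2\}\big|\le\big|\{\xi:|\xi|^2<y\}\big|\qquad\text{for all }y\ge0 .
\end{equation}

Let $\beta\ge0$. Apply $x^2\ge2\beta x-\beta^2$ to the square in $h$, and then complete the square in $Y_1$. This gives, for some $Y_\beta\in\R^N$,
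\[
h\ge1-\beta^2-\frac{9\kappa(\beta-\beta_0)^2}{8\beta+3\kappa}+\mathcal Q(Y-Y_\beta),\qquad \mathcal Q(Y)=(2\beta+\kappa)|Y|^2-\tfrac\kappa4Y_1^2 .
\]
By Minkowski's determinant inequality, $(\det\mathcal Q)^{1/N}\ge2\beta+\gamma\kappa$. Define
\[
\mathcal L_\beta(y)=1-\beta^2-\frac{9\kappa(\beta-\beta_0)^2}{8\beta+3\kappa}+(2\beta+\gamma\kappa)y .
\]
Then $\{h<\mathcal L_\beta(y)\}$ lies in an ellipsoid whose volume is at most that of $\{|\xi|^2<y\}$. So it suffices to find, for each $y\ge0$, some $\beta\ge0$ with
\begin{equation}\label{line}
\mathcal L_\beta(y)\ge(c_0+c_1y)^2 .
\end{equation}

For $y\le\beta_0$ we use the following table. Its lower bounds hold because $\frac{9\kappa}{8\beta+3\kappa}$ increases with $\kappa$ and is at most $3$.
\[
\begin{array}{c|c|c|c}
\text{Case}&y&\beta&\text{lower bound for }\mathcal L_\beta(y)\\\hline
\text{I}&[0,\,0.5]&0.375&0.8125+1.65y\\
\text{II}&[0,\,0.5]&0.55&0.49+1.7y\\
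\text{II}&[0.5,\,1]&1&2.6y\\
\text{III}&[0,\,0.8]&0.6&0.52+1.9y
\end{array}
\]
In each row the affine function is at least $(c_0+c_1y)^2$ at both endpoints, and hence on the whole interval by convexity.

For $y=\beta_0+w$ with $w\ge0$, take $\beta=\beta_0+\theta w$. Then
\[
\mathcal L_\beta(y)=1+y^2+\gamma\kappa y-(1-\theta)^2w^2-\frac{9\kappa\theta^2w^2}{B+8\theta w},\qquad B=8\beta_0+3\kappa .
\]
We have $\partial_\kappa\mathcal L_\beta(y)=\gamma y-\frac{72\beta(\beta-\beta_0)^2}{(8\beta+3\kappa)^2}\ge\gamma y-\frac98\theta w\ge0$. So we may replace $\kappa$ by the left endpoint of its range. Next we apply the inequality $\frac{v^2}{B+8v}\le\frac v{32}+\frac{v^2}{4B}$ with $v=\theta w$. Rounding the coefficients down, we get
\[
\mathcal L_\beta(y)-(c_0+c_1y)^2\ge
\begin{cases}
0.08-0.21w+0.18w^2&\text{in Case I},\\
0.15-0.25w+0.12w^2&\text{in Case II},\\
0.26-0.27w+0.08w^2&\text{in Case III}.
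\end{cases}
\]
All three discriminants are negative. This proves \eqref{line}, and hence \eqref{vol}. In particular $h\ge c_0^2$, and the layer cake formula gives
\begin{equation}\label{integral}
\int h^{-r}\,d\xi\le\int(c_0+c_1|\xi|^2)^{-2r}\,d\xi=\frac{\pi^d\,\Gamma(\nu)}{c_0^{\nu}c_1^{d}\,\Gamma(\nu+d)} .
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion for $\kappa\ge\kappa_0$.}
We combine the Hausdorff--Young and H\"older inequalities, as in Nasibov's bounds for Sobolev constants \cite{Nasibov}. By Beckner's theorem \cite{Beckner}, the quotient $\|f\|_{L^p}/\|\hat f\|_{L^{p'}}$ is maximized by Gaussians. Let $\hat G=e^{-|\xi|^2/(2\lambda)}$ with $\lambda^{-2}=\nu(d+1)$. Since $\Sigma_0\|G\|_{L^p}^2\le\|G\|_{H^2}^2$ and $\frac2{p'}=1+\frac1r$, we have
\begin{equation}\label{HY}
\Sigma_0\|f\|_{L^p}^2\le\frac{\|G\|_{H^2}^2}{\|\hat G\|_{L^{p'}}^2}\,\|\hat f\|_{L^{p'}}^2\le\frac{\|G\|_{H^2}^2}{\|\hat G\|_{L^{p'}}^2}\,\|h^{-1}\|_{L^r}\,\langle h\rangle .
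\end{equation}
Here $\|G\|_{H^2}^2=(\pi\lambda)^d(1+\frac d\nu)$ and $\|\hat G\|_{L^{p'}}^2=(\pi\lambda(1+\frac1r))^{d(1+1/r)}$. With \eqref{integral}, this gives $\Sigma_0\|f\|_{L^p}^2\le\Theta(\nu)^{d/r}(1+D[f])$, where $r=\frac{\nu+d}2$ and
\[
\Theta(\nu)=\frac{(1+d/\nu)^{r/d}\sqrt{\nu(d+1)}}{(1+1/r)^{r+1}\,c_0^{\nu/d}\,c_1}\left(\frac{\Gamma(\nu)}{\Gamma(\nu+d)}\right)^{1/d}.
\]

It remains to show that $\Theta\le1$ on $[\frac32,2]$. We have $-(\log\Gamma)'''(x)=2\sum_{j\ge0}(x+j)^{-3}\ge x^{-2}$ and $r\ge1$. Hence
\begin{align*}
(\log\Theta)''(\nu)&=-\frac1{2\nu(\nu+d)}-\frac1{(\nu+d)^2(r+1)}-\frac1d\int_\nu^{\nu+d}(\log\Gamma)'''(x)\,dx\\
&\ge\frac1{2\nu(\nu+d)}-\frac1{2(\nu+d)^2}>0 .
\end{align*}
So it suffices to check the endpoints, where only integer and half-integer values of $\Gamma$ occur. Rounded up to three decimals, the values are
\[
\begin{array}{c|cccccccc}
N&1&2&3&4&5&6&7&8\\\hline
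\Theta(3/2)&0.971&0.923&0.943&0.971&0.993&0.992&0.994&0.998\\
\Theta(2)&0.940&0.855&0.866&0.890&0.959&0.952&0.951&0.954
\end{array}
\]
All of them are less than $1$, and the proof is complete.
\end{proof}

\begin{remark}\label{large}
Inequality \eqref{GND} fails for $0\le s_c<\frac12$ when $N$ is large. To see this, let $g$ be the radial Gaussian with $M[g]=\|\Delta g\|_{L^2}=1$. For $h=1+|\xi|^4$, Stirling's formula shows that the factor in front of $\langle h\rangle$ in \eqref{HY} tends to $1$ as $N\to\infty$. By the theorem of Beckner and H\"older's inequality, this factor is an upper bound for $C_{GN}/\|g\|_{L^p}^2$. Hence $\|g\|_{L^p}^2/C_{GN}\to1$. Now take
\[
f(x)=\sqrt\varepsilon\,e^{ix_1/16}g(x)+\sqrt{1-\varepsilon}\,e^{ix_1/4}\lambda^{N/2}g(\lambda x)
\]
and let $\lambda\to0$. Then $M[f]\to1$, $\|f\|_{L^p}^2\to\varepsilon\|g\|_{L^p}^2$, and
\[
D[f]\to\varepsilon\Big(1-\tfrac1{128}\sqrt{1+2/N}+\tfrac{189}{65536}+O(\varepsilon)\Big)\le0.996\,\varepsilon
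\]
for a small $\varepsilon$ independent of $N$. So \eqref{GND} would give $\varepsilon\|g\|_{L^p}^2\le C_{GN}(0.996\,\varepsilon)^\sigma$. This is false for large $N$, because $\sigma\to1$. The example concerns only the inequality, and is not a counterexample to scattering.
\end{remark}

\subsection{Coercivity}
We return to the range \eqref{range}. Let $\Pi$ be an orthogonal projection of rank $n$ in $\R^N$, with $\Pi=\mathrm{Id}$ if $b>0$. Define
\[
K_\Pi[f]=\int|\xi|^2|\Pi\xi|^2|\hat f|^2\,d\xi-\frac{n\alpha+2b}{4p}\|f\|_X^p .
\]
Thus $K_{\rm Id}[f]=\|\Delta f\|_{L^2}^2-\sigma\|f\|_X^p$. In the next lemma, part (i) is standard and part (ii) is \cite[Lemma 2.2]{IKN}.

\begin{lemma}\label{coerc}
Let $f\in\K\setminus\{0\}$.
\begin{itemize}
\item[(i)] We have $K_{\rm Id}[f]>0$.
\item[(ii)] If $b=0$, $s_c\ge\frac12$ and $\Pi$ has rank $N-1$, then $K_\Pi[f]>0$.
\item[(iii)] If $b=0$, $s_c<\frac12$ and $N\le8$, then $D[f]>\sigma\|f\|_{L^p}^p$.
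\end{itemize}
\end{lemma}

\begin{proof}
For (i) and (ii), let $f_\lambda(x)=\lambda^{n/2}f(\lambda\Pi x+x-\Pi x)$. Then
\[
L[f_\lambda]=A_0+A_1\lambda^2+A_2\lambda^4-A_3\lambda^{(n\alpha+2b)/2},
\]
with $A_j\ge0$ and $A_3>0$. In case (i) the last exponent exceeds $4$. In case (ii) it is at least $4$, and $A_1>0$. In both cases $\lambda^{-3}\partial_\lambda L[f_\lambda]$ is strictly decreasing, and it equals $2K_\Pi[f]$ at $\lambda=1$. If $K_\Pi[f]\le0$, then $L[f_\lambda]$ decreases to $-\infty$ on $[1,\infty)$. But then the path $f_\lambda$ stays in $\K$, where $L\ge0$ by \eqref{trap}. This is a contradiction.

For (iii), let $V=\|f\|_{L^p}^p$ and $V_Q=\|Q\|_{L^p}^p$, so that $\Sigma_0V_Q^{2/p}=V_Q$. Suppose that $D[f]\le\sigma V$. Choose $\lambda>0$ with $\lambda^{\sigma p/2}V=V_Q$. Applying \eqref{add} to $\lambda^{N/8}f(\lambda^{1/4}x)$ gives $V_Q\le M[f]+\lambda\sigma V$. By (i) and Bernoulli's inequality with the exponent $\sigma p/2>1$,
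\begin{align*}
2L[f]\ge M[f]+\big(\sigma-\tfrac2p\big)V&\ge V_Q-\tfrac2p\big(1+\tfrac{\sigma p}2(\lambda-1)\big)V\\
&\ge\big(1-\tfrac2p\big)V_Q=2L[Q].
\end{align*}
This contradicts $f\in\K$.
\end{proof}

\subsection{The virial argument}

\begin{proof}[\bf Proof of Theorem \ref{Scattering}]
Suppose that the theorem fails, and let $u$ be the solution given by Proposition \ref{criterion}. Fix a real $\chi\in C_c^\infty(\R^N)$ equal to $1$ near the origin. If $b=0$, then \eqref{mom} with $a=\chi(x/R)e_k$ and $R\to\infty$ shows that $P[u]$ is conserved.

If $b=0$ and $s_c\ge\frac12$ (which forces $N\ge2$), let $\Pi$ be an orthogonal projection of rank $N-1$ with $\Pi P[u]=0$. In all other cases let $\Pi=\mathrm{Id}$. For $R\in\mathbb N$, set $a_R(x)=\chi(x/R)\Pi x$. As $R\to\infty$, the matrix $\nabla a_R$ stays bounded and tends to $\Pi$ pointwise, while the higher derivatives of $a_R$ are $O(1/R)$. Define
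\[
I_R(t)=
\begin{cases}
\displaystyle\int a_R(x)\cdot\mathsf p(t,x)\,dx&\text{if }b>0,\\[2ex]
\displaystyle\iint|u(t,y)|^2\,a_R(x-y)\cdot\mathsf p(t,x)\,dx\,dy&\text{if }b=0 .
\end{cases}
\]
All the densities in \eqref{mass} and \eqref{mom} are continuous in time with values in $L^1$. So $I_R$ is of class $C^1$, and $I_R'$ is given by these two identities and the product rule. Since $I_R$ is bounded in time, there is $t_R\ge0$ with $|I_R'(t_R)|\le1/R$.

Along a subsequence, $u(t_R,\cdot+x_R)\to f$ in $H^2$, where $f\in\K\setminus\{0\}$ and $(x_R)$ is admissible. Admissible translations of $u$ do not change $I_R$. We may therefore pass to the limit in $I_R'(t_R)$ by dominated convergence.

If $b>0$, then \eqref{mom} gives $0=-4K_{\rm Id}[f]$, contrary to Lemma \ref{coerc}(i). If $b=0$, then \eqref{mass} and \eqref{mom} give
\[
0=-4M[f]\,K_\Pi[f]+4\,\Pi P[f]\cdot J[f].
\]
When $s_c\ge\frac12$ we have $\Pi P[f]=\Pi P[u]=0$. Hence $K_\Pi[f]=0$, contrary to Lemma \ref{coerc}(ii). When $s_c<\frac12$ we have $N\le8$ by assumption, and $\Pi=\mathrm{Id}$. The identity then reads $D[f]=\sigma\|f\|_{L^p}^p$, contrary to Lemma \ref{coerc}(iii). Thus every solution with data in $\K$ scatters in both time directions.
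\end{proof}

\end{document}
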